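# The Markovian Price of Information without Frugality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each of $n$ items has a value that is learned only by paying to advance a Markov chain. We want a feasible set of items whose value, net of all payments, is large. Gupta, Jiang, Scully and Singla showed that greedy-like ("frugal") approximation algorithms carry over to this model. We remove the frugality hypothesis for additive objectives and determine the cost of removing it.

For every packing constraint, any $\alpha$-approximation algorithm yields an efficient $O(\alpha\log^2 n/\log\log n)$-approximate strategy. Any exact algorithm yields an efficient $O(\log n/\log\log n)$-approximate strategy. Both ratios are optimal among black-box reductions, the first for every $\alpha$ between $1+n^{-1/250}$ and $\sqrt n$.

## 1 Introduction

Suppose a laboratory is assembling a portfolio of compounds. Each compound must pass through a sequence of costly trials before its worth is known, and only certain sets of compounds are compatible. If the trials were free, the laboratory would run them all and hand the results to its best optimization routine. This raises the question:

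> Can every algorithm for the free-information problem be turned into a good strategy for deciding which trials to pay for?

Gupta, Jiang, Scully and Singla [9] formalized this setting as the *Markovian Price of Information* (Markovian PoI) model. Their main theorem answers yes, with no loss in the ratio, for *frugal* algorithms. These build a solution by repeatedly and irrevocably adding an element of largest score. Going further meets three obstacles.

1. An algorithm based on convex programming, dynamic programming or local search reads all the values before selecting anything. Reading them all may cost more than the solution is worth.
2. Once we have invested in some elements, an approximation algorithm need not return a solution that contains them.
3. For general constraints, good strategies are known to exist, through the prophet inequalities of Zhang [16]. His argument, however, analyzes the optimal online policy and does not compute it efficiently. Earlier algorithms [13, 14] rely on exact optimization oracles.

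We overcome these obstacles for all packing constraints and additive objectives.

- In §3 we turn **any** $\alpha$-approximation algorithm into an efficient $O(\alpha\log^2 n/\log\log n)$-approximate strategy (Theorem 3.1).
- In §4 we turn any exact algorithm into an efficient $O(\log n/\log\log n)$-approximate strategy (Theorem 4.1).
- In §5 we prove that both ratios are optimal for black-box reductions, even against the optimal adaptive strategy (Theorem 5.1). We also show that frugality cannot be dropped for the semiadditive objectives allowed in [9].

So some loss is unavoidable without frugality. Moreover, an algorithm that is nearly exact is a factor $\log n$ less useful than an exact one.

The idea behind the strategies is to run the given algorithm on a *simulated* outcome and then replace its answer, one element at a time, by a real one. Each replacement is a step of Glauber dynamics. The dynamics need not mix, and its output need not resemble its input. But no step decreases the *free energy*. The simulated solution starts with high free energy, and a random set with high free energy must be large.

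## 2 The Markovian Price of Information Model

Each element $i\in[n]$ has an independent *Markov system*. This is a finite Markov chain with a start state and absorbing *destination* states, in which every state can reach a destination. Advancing the chain from a non-destination state costs a nonnegative price. Each destination carries a nonnegative value.

**Utility maximization.** We are given a downward-closed family $\mathcal F\subseteq 2^{[n]}$. A strategy advances chains adaptively and finally selects a set $I\in\mathcal F$ of elements whose chains have reached destinations. Its *utility* is the expected value of $I$ minus the expected total price. The optimal utility is $\mathrm{OPT}$. We discard elements that lie in no feasible set. We let $k\in[2,n]$ be a known upper bound on the size of feasible sets.

**Access to the constraint.** A strategy may test membership in $\mathcal F$. It may also call an *$\alpha$-approximation algorithm* $\mathcal A$. Given nonnegative weights, $\mathcal A$ returns a feasible set with at least $1/\alpha$ of the maximum weight. A strategy is *efficient* if it computes each move in expected polynomial time, counting each test or call as one step.

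A strategy *respects commitment* if it irrevocably selects or discards each element when it stops advancing that element's chain.

## 3 Adaptive Utility Maximization via Arbitrary Algorithms

**Theorem 3.1.** *For every packing constraint $\mathcal F$ and every $\alpha$-approximation algorithm $\mathcal A$, there is an efficient strategy with approximation ratio*
$$O\!\left(\alpha\,\log k\cdot\frac{\log n}{\log\log n}\right).$$
*The strategy calls $\mathcal A$ at most once, on $0/1$ weights. It respects commitment and can visit the elements in any prescribed order.*

The guarantee of $\mathcal A$ is needed only in expectation. One-step chains with zero prices give the following consequence.

**Corollary 3.2.** *For every downward-closed constraint and known arrival order, an $\alpha$-approximation algorithm for the unweighted problem yields an efficient $O(\alpha\log k\log n/\log\log n)$-competitive prophet inequality.*

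We first reduce the problem to tossing coins (§3.1). We then analyze a procedure that tosses them (§3.2) and prove the theorem (§3.3).

### 3.1 Grades, Tests and Coins

In the *$\tau$-penalized game* on one system, the player may halt at any time. On claiming a destination, he receives its value minus $\tau$. The *grade* of a state is the supremum of those $\tau$ for which the game from that state has positive value. The *prevailing cost* $Y_i$ is the minimum grade along a complete random trajectory of system $i$, including the destination.

We use three facts from [7] and [9, §3]. Grades can be computed in polynomial time. In the $\tau$-penalized game, it is optimal to play exactly while the grade is at least $\tau$. Finally,
$$\mathrm{OPT}\le \mathbb E\max_{I\in\mathcal F}\sum_{i\in I}Y_i. \tag{1}$$

To *test $i$ at $\tau$* is to advance its chain while the grade is at least $\tau$, and to select $i$ if this reaches a destination of value at least $\tau$. The test succeeds exactly when $Y_i\ge\tau$. The law of $Y_i$ can therefore be computed from absorption probabilities.

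Let $\mu=\mathbb E\max_i Y_i^+$. We assume $\mu>0$, since otherwise $\mathrm{OPT}=0$. Set
$$J=\lceil\log_2k\rceil+2,\qquad w_j=2^{2-j}\mu\quad(1\le j\le J).$$
Let $\tilde Y_i$ be the largest $w_j$ that is at most $Y_i$, or $0$ if there is none.

**Lemma 3.3.** *Testing the elements in order at $\mu/2$, until the first success, has utility at least $\mu/2$. Moreover,*
$$\mathrm{OPT}\le 3\mu+2\,\mathbb E\max_{I\in\mathcal F}\sum_{i\in I}\tilde Y_i .$$

**Lemma 3.4.** *Fix thresholds $\infty=\tau_0>\tau_1>\dots>\tau_d>0$. Let $p_{ij}=\Pr[Y_i\ge\tau_j\mid Y_i<\tau_{j-1}]$, or $0$ if this is undefined. Consider a randomized procedure with stages $j=1,\dots,d$.*

*In stage $j$ it tosses at most one designated coin per element $i$, with adaptively chosen bias at most $p_{ij}$. On heads it wins $i$, earns $\tau_j$, and tosses no further designated coin for $i$.*

*If the set of won elements is always feasible, then some strategy has utility at least the procedure's expected earnings. This strategy is efficient if the procedure is.*

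Both lemmas follow from standard arguments, which we give in Appendix A.

### 3.2 The Free Energy of a Scan

Put
$$\Lambda=3+\lfloor\sqrt{\ln n}\rfloor,\qquad \Gamma=\Lambda+\frac{2\ln n}{\ln\Lambda}=O\!\left(\frac{\log n}{\log\log n}\right).$$
Let $g:\mathcal F\to\mathbb R$ be nonincreasing under inclusion. It will measure the value of future options; in this section we only need $g=0$. The following procedure takes disjoint sets $S,T$ with $S\cup T\in\mathcal F$, and a vector $\lambda\ge0$.

> **Scan$(S,T,\lambda)$.** For each $i\notin S$ in order:
> 1. Remove $i$ from $T$, if it is present.
> 2. If $S\cup T\cup\{i\}\in\mathcal F$, insert $i$ into $T$ with probability $\theta/(1+\theta)$, where $\theta=\lambda_i\Lambda^{g(S\cup T\cup\{i\})-g(S\cup T)}$.
>
> Return $T$.

The insertion probability is at most $\lambda_i$. Every element of the output was inserted during the scan.

Let $H$ denote entropy in nats, and let $C$ be a random variable that determines $S$ and $g$. Assume $T$ contains no element with $\lambda_i=0$. Its *free energy* is
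$$\Phi_\lambda(T\mid C)=H(T\mid C)+\mathbb E\Big[\sum_{i\in T}\ln\lambda_i+g(S\cup T)\ln\Lambda\Big].$$

**Lemma 3.5.** *A scan with fresh randomness does not decrease $\Phi_\lambda(T\mid C)$.*

*Proof.* The step for $i$ preserves $T^-=T\setminus\{i\}$, and $H(T\mid C)=H(T^-\mid C)+H(T\mid T^-,C)$. Condition on $(T^-,C)$. If $i$ cannot be added, nothing changes.

Otherwise, let $c$ be the conditional probability that $i\in T$. The part of the free energy that depends on $c$ is
$$-c\ln c-(1-c)\ln(1-c)+c\ln\theta .$$
This is maximized at $c=\theta/(1+\theta)$, which is the value the step uses. ∎

A *stage* consists of two scans. The first uses inflated probabilities and is the source of the $\log\log n$ saving.

> **Stage$(S,T_0,p)$.**
> 1. Compute $T_1=\text{Scan}(S,T_0,\Lambda p)$, marking each inserted element independently with probability $1/\Lambda$. Let $D$ be the marked set.
> 2. Compute $T_2=\text{Scan}(S\cup D,\,T_1\setminus D,\,p)$.
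> 3. Return the feasible set $S'=S\cup D\cup T_2$.

In the first scan, the event "$i$ is inserted and marked" has conditional probability at most $p_i$. We decide it first, by a *type 1 coin*, and on tails insert $i$ unmarked with the remaining conditional probability. In the second scan, insertion is a *type 2 coin*, also of bias at most $p_i$. The two types win $D$ and $T_2$ respectively.

**Lemma 3.6.** *Let $R$ contain each $i$ independently with probability $p_i$. Let $Q$ be independent of $R$ and determine $g$. Let $S$ and $T_0\subseteq R$ be disjoint random sets with $S\cup T_0\in\mathcal F$; they may depend arbitrarily on $R$ and $Q$. Then*
$$\mathbb E\big[|T_0|+g(S\cup T_0)-g(S')\big]\le\Lambda\,\mathbb E|D|+\frac{\mathbb E|S'|\ln n+3}{\ln\Lambda}.$$

*Proof.* For every set $B$,
$$\Pr[T_0=B\mid Q]\le\Pr[B\subseteq R]=\prod_{i\in B}p_i .$$
Hence $H(T_0\mid Q)\ge-\mathbb E\sum_{i\in T_0}\ln p_i$. Conditioning on $S$ loses at most $H(S)$. By Lemma 3.5,
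$$\Phi_{\Lambda p}(T_1\mid S,Q)\ge\Phi_{\Lambda p}(T_0\mid S,Q)\ge\mathbb E\big[|T_0|+g(S\cup T_0)\big]\ln\Lambda-H(S).$$

Now pass to the second scan, whose fixed set is $S\cup D$. Conditioning on $D$ loses at most $H(D)$. Replacing $\Lambda p$ by $p$ loses $\mathbb E|T_1|\ln\Lambda=\Lambda\,\mathbb E|D|\ln\Lambda$. Dropping the nonpositive terms $\ln p_i$ for $i\in D$ loses nothing. Applying Lemma 3.5 again,
$$\Phi_p(T_2\mid S,Q,D)\ge\Phi_{\Lambda p}(T_1\mid S,Q)-H(D)-\Lambda\,\mathbb E|D|\ln\Lambda .$$
The left side is at most $H(T_2)+\mathbb E\,g(S')\ln\Lambda$.

Finally, every random $X\subseteq[n]$ satisfies $H(X)\le\mathbb E|X|\ln n+1$. This follows from Gibbs' inequality, because $\sum_B n^{-|B|}\le e$. Thus
$$H(S)+H(D)+H(T_2)\le\mathbb E|S'|\ln n+3 .$$
Combining these bounds and dividing by $\ln\Lambda$ proves the lemma. ∎

### 3.3 Designing the Adaptive Strategy

*Proof of Theorem 3.1.* Fix $j$ and put $p_i=\Pr[Y_i\ge w_j]$. Define a strategy as follows.

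1. Sample a set $R$ with independent marginals $p$, and let $T_0=\mathcal A(\mathbf 1_R)\cap R$.
2. Choose type 1 or type 2 uniformly at random.
3. Run Stage$(\emptyset,T_0,p)$ with $g=0$. Realize the coins of the chosen type by Lemma 3.4, with the single threshold $w_j$, and simulate all other coins.

Its utility $u_j$ is at least $w_j\mathbb E|S'|/2$. Let $\rho_j$ be the expected size of a largest feasible subset of $R$. By Lemma 3.6,
$$\rho_j/\alpha\le\mathbb E|T_0|\le\Gamma\,\mathbb E|S'|+3\le 2\Gamma u_j/w_j+3 .$$

We have $\tilde Y_i\le\sum_j w_j\mathbf 1[Y_i\ge w_j]$ and $\sum_jw_j\le4\mu$. Lemma 3.3 therefore gives
$$\mathrm{OPT}\le3\mu+2\sum_jw_j\rho_j\le27\alpha\mu+4\alpha\Gamma\sum_ju_j .$$

With probability $1/2$, run the strategy of Lemma 3.3. Otherwise, run the strategy above for a uniformly random $j$. The resulting ratio is $O(\alpha\Gamma J)$. In either case each element is tested at most once, in the prescribed order. ∎

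## 4 Adaptive Utility Maximization via Exact Algorithms

An exact algorithm lets us compute what a choice of valuable elements leaves available for the less valuable ones. We can then collect from all $J$ thresholds in one run.

**Theorem 4.1.** *For every packing constraint with an exact algorithm $\mathcal A$, there is an efficient $O(\log n/\log\log n)$-approximate strategy. It calls $\mathcal A$ only on integer weights of size $O(n^2)$, so an FPTAS suffices.*

For example, this applies to independent sets in perfect graphs, using the algorithm of [8].

*Proof.* Let $p_{ij}$ be as in Lemma 3.4, for the thresholds $w_1,\dots,w_J$. Sample sets $R_1,\dots,R_J$ by placing each $i$ in $R_j$ independently with probability $p_{ij}$. For $0\le j\le J$ define
$$v^j_i=\max\big(\{0\}\cup\{w_h:h>j,\ i\in R_h\}\big),$$
$$f_j(S)=\max\Big\{\sum_{i\in B}v_i^j:\ B\cap S=\emptyset,\ S\cup B\in\mathcal F\Big\}.$$
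Each $f_j$ is nonincreasing, $f_J=0$, and $v^0$ has the law of $\tilde Y$.

One call to $\mathcal A$ evaluates $f_j(S)$. Give weight $4kn+1$ to the elements of $S$, and the integer weight $v_i^j/w_J\le4k$ to each other element $i$.

Start with $S_0=\emptyset$. For $j=1,\dots,J$, let $B$ attain $f_{j-1}(S_{j-1})$ and put $T_0=B\cap R_j$. Then
$$f_{j-1}(S_{j-1})\le w_j|T_0|+f_j(S_{j-1}\cup T_0).$$
Let $S_j$ be the output of Stage$(S_{j-1},T_0,(p_{ij})_i)$ with $g=f_j/w_j$. Lemma 3.6 applies with $R=R_j$ and $Q=(R_{j+1},\dots,R_J)$, and gives
$$\mathbb E\big[f_{j-1}(S_{j-1})-f_j(S_j)\big]\le w_j\Big(\Lambda\,\mathbb E|S_j\setminus S_{j-1}|+\frac{\mathbb E|S_j|\ln n}{\ln\Lambda}+3\Big).$$

Let $W=\sum_jw_j|S_j\setminus S_{j-1}|$. The thresholds halve at each stage, so $\sum_jw_j|S_j|\le2W$. Summing over $j$ yields
$$\mathbb E f_0(\emptyset)\le\Gamma\,\mathbb EW+12\mu .$$
Hence $\mathrm{OPT}\le2\Gamma\,\mathbb EW+27\mu$ by Lemma 3.3.

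Choose one coin type uniformly for the whole run and realize it by Lemma 3.4. This earns at least $\mathbb EW/2$. Mixing equally with the strategy of Lemma 3.3 gives ratio $O(\Gamma)$. ∎

## 5 Limits of Black-Box Reductions

A *black-box strategy* knows the Markov systems and $\alpha$. It learns about $\mathcal F$ only through membership tests and calls to $\mathcal A$. In the hard instances, $\mathcal A$ is a fixed deterministic function that meets its guarantee on every input.

**Theorem 5.1.** *Let $c=1/250$ and let $n$ be sufficiently large. Every randomized black-box strategy making at most $\exp(n^c)$ queries has approximation ratio:*

1. *$\Omega(\log n/\log\log n)$, even if $\mathcal A$ is exact;*
2. *$\Omega(\alpha\log^2n/\log\log n)$, for every $\alpha\in[1+n^{-c},\sqrt n]$;*
3. *at least $\exp(n^c)$ for semiadditive objectives $\sum_{i\in I}x_i+h(I)$, even if $\mathcal A$ is exact.*

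Notation from here on is independent of §§3–4.

### 5.1 Boxes That Force Commitment

Put
$$N=\lfloor n/\ln n\rfloor,\qquad \ell=\ln\ln N,\qquad p=\lceil\ln N\rceil^{-3},\qquad \delta=\frac{100\ell}{\ln N},$$
$$k_j=2^j\lceil N^{0.1}\rceil,\qquad M_j=\lceil e^{5k_j\ell}\rceil .$$
Call a probability *negligible* if it is at most $\exp(-N^{0.015})$. A union of $\exp(N^{0.01})\,\mathrm{poly}(n)$ negligible events has probability at most $\exp(-N^{0.01})$.

We use classes $E_1,E_2,\dots$ of $N$ elements each. Any remaining elements lie in no feasible set and are ignored. Write $S_j=S\cap E_j$, $S_{>j}=\bigcup_{h>j}S_h$, and $\|S\|=\sum_j|S_j|/k_j$.

An element of $E_j$ is a box that costs $pn$ to open. With probability $p$ it is *active* and has value $n+1/k_j$. Otherwise its value is $0$.

Let $O$ be the set of opened active boxes, and $I$ the selected set. The expected total price is $n\,\mathbb E|O|$, so
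$$\text{utility}=\mathbb E\big[\|I\cap O\|-n|O\setminus I|\big]\le\mathbb E\big[\|O\|\,\mathbf 1[O\in\mathcal F]\big]. \tag{2}$$
A strategy that keeps $O$ feasible and selects it earns exactly $\mathbb E\|O\|$. We may assume that strategies never repeat a query and end by testing whether $O\in\mathcal F$.

**Lemma 5.2.** *Let $r,t\ge0$ be integers. Let $\mathcal B$ be a family of subsets of $E_j$, each of size at most $L$, with pairwise intersections of size at most $r$. For every strategy, the following holds except with probability $e^{-pL/3}$. If all but at most $t$ elements of $O_j$ lie in one member of $\mathcal B$, then $|O_j|\le r+3t+1+2pL$.*

*Proof.* When $|O_j|$ first reaches $r+2t+1$, at most one member of $\mathcal B$ misses at most $t$ of these elements. By the Chernoff bound, at most $2pL$ of that member's unopened boxes are active, except with the stated probability. ∎

### 5.2 Exact Algorithms

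*Proof of Theorem 5.1, parts 1 and 3.* Use one class, and write $k=k_1$ and $M=M_1$. There is a family $\mathcal D$ of $M$ sets of size $k$ with two properties:

- Pairwise intersections have size at most $\delta k$.
- For every weight vector $w$, at most an $N^2/M$ fraction of all $k$-sets $B$ satisfy $w(B)>\max_{D\in\mathcal D}w(D)$.

To see this, choose the members independently and uniformly. The first property fails with probability at most $M^2(k^2/N)^{\delta k}=o(1)$. There are at most $2^{N^2}$ linear threshold functions on $\{0,1\}^N$. So the second fails with probability at most $2^{N^2}(1-N^2/M)^M=o(1)$.

Let $\mathcal F_0$ consist of all subsets of members of $\mathcal D$ and all sets of size at most $\delta k$. Choose a uniformly random $U\subseteq E_1$ of size $k/p$. Form $\mathcal F$ by adding to $\mathcal F_0$ every subset of $U$ of size at most $k$. Opening boxes of $U$ until $k$ are active shows that $\mathrm{OPT}\ge1/2$.

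Let $\mathcal A$ return an optimal set, taken from $\mathcal F_0$ by a fixed rule whenever possible. Consider the run in which all queries are answered for $\mathcal F_0$. This run is independent of $U$. A membership answer is wrong for $\mathcal F$ with probability at most $(|U|/N)^{\delta k}$. An optimization answer is wrong with probability at most $\binom{k/p}{k}N^2/M\le N^2e^{-k\ell}$. Both probabilities are negligible.

By Lemma 5.2 with $t=0$, the event that $O\in\mathcal F$ and $\|O\|>2\delta$ therefore has probability $O(\exp(-N^{0.01}))$. By (2), the utility averaged over $U$ is at most $3\delta$. This proves part 1.

For part 3, take $h(I)=-\frac14\mathbf 1[I\neq\emptyset]$. Comparing the answer of $\mathcal A$ with $\emptyset$ solves the free-information problem exactly. Now $\mathrm{OPT}\ge1/4$. As in (2), the strategy earns at most
$$\mathbb E\big[(\|O\|-\tfrac14)^+\,\mathbf 1[O\in\mathcal F]\big]=O\big(n\exp(-N^{0.01})\big). \qquad ∎$$

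### 5.3 Approximation Algorithms

We now link $\Theta(\log n)$ classes through a random tree. Each choice in one class determines a hidden set of elements allowed in later classes. The algorithm $\mathcal A$ reveals good paths in this tree, but it randomly drops a tiny fraction of each answer. This makes every new path incompatible with what the strategy has already collected. Put
$$J=\lfloor0.01\log_2N\rfloor,\quad t=\lceil N^{0.09}\rceil,\quad s=\lceil N^{0.08}\rceil,\quad \eta=N^{-0.005},\quad K=\lceil e^{N^{0.02}}\rceil,$$
$$q_{ij}=N^{-k_{i+1}/(10k_j)}\quad(1\le i<j),\qquad q_j=\prod_{1\le i<j}q_{ij}\ge N^{-1/5}.$$
Note that $k_J\le2N^{0.11}$ and $\alpha\ge1+4\eta$.

**The tree.** A node $u$ of depth $i\in\{0,\dots,J-1\}$ is a sequence $((m_1,z_1),\dots,(m_i,z_i))$ with $m_j\in[M_j]$ and *salts* $z_j\in[K]$. Its prefix of depth $h$ is $u_h$. There are at most $e^{11k_i\ell}$ nodes of depth $i\ge1$.

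All the following inclusions are independent. The *data* of a node $u$ of depth $i$ are:

- if $i\ge1$, a set $H_u$ containing each element of $E_j$, for $j>i$, with probability $q_{ij}$;
- for each $m\in[M_{i+1}]$, a set $C_{u,m}$ containing each element of $E_{i+1}$ with probability $k_{i+1}/(q_{i+1}N)$.

Each salt $z$ has a set $G_z$ containing each element with probability $1-\eta$. Put $\bar H_u=H_{u_1}\cap\dots\cap H_{u_i}$, which is the whole ground set when $u$ is the root. Put $B_{u,m}=C_{u,m}\cap\bar H_u$.

**The constraint.** For $u$ of depth $i$, let $\mathcal F_u$ consist of the sets $S$ with $|S_j|\le k_j$ for all $j$ such that:

- (F1) $S_j\subseteq B_{u_{j-1},m_j}\cap G_{z_j}$ for $1\le j\le i$;
- (F2) $S_{i+1}\subseteq B_{u,m}$ for some $m$;
- (F3) $S_{>i+1}\subseteq\bar H_u$ and $\|S_{>i+1}\|\le\delta$.

Let $\mathcal F_u^{+r}$ consist of the sets that belong to $\mathcal F_u$ after deleting at most $r$ elements.

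Put $a=\alpha/12$. Let $U$ contain each element of $E_j$, for $2\le j\le J$, independently with probability $ak_j/\lceil pN\rceil$. Call $S$ *hidden* if $S\subseteq U$ and $|S_j|\le ak_j$ for all $j$.

The constraint $\mathcal F$ consists of the hidden sets and all the families $\mathcal F_u^{+t}$. It is downward-closed. In each class $j\geq 2$, a strategy that knows $U$ can open its boxes until $\lfloor ak_j\rfloor$ are active. Hence
$$\mathbb E\,\mathrm{OPT}\ge a(J-1)/2. \tag{3}$$

**The algorithm $\mathcal A$.** Given $w\ne0$, let $X$ be the $s$ heaviest elements, and let $w'$ be $w$ set to zero on $X$. Put
$$x=w(X),\qquad b=x/s\ge\max w',\qquad \varepsilon=N^{0.07}b .$$

For $v$ equal to or below $u$, let $\mathrm{val}_u(v)$ be the maximum $w'$-weight of a set in $\mathcal F_v^{+(t-s)}$, where the requirement $S_j\subseteq G_{z_j}$ is waived for $j>\mathrm{depth}(u)$.

A sequence $\mathbf z$ of salts, one per depth below $u$, defines a subtree $T_{\mathbf z}(u)$. It consists of $u$ and all descendants that use these salts. Define
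$$V(u)=\mathbb E\max_{v\in T_{\mathbf z}(u)}\mathrm{val}_u(v),$$
where the expectation redraws the data of all proper descendants of $u$. Thus $V(u)$ does not depend on $\mathbf z$. It is determined by $w$ and by the data and sets $G_z$ on the path to $u$.

Fix an independent uniform salt $z(w)$ for each rational vector $w$. Breaking ties in a fixed order, $\mathcal A$ does the following.

1. Choose $u^*$ maximizing $V(u)-\varepsilon\cdot\mathrm{depth}(u)$.
2. With $z=z(w)$, choose $v^*\in T_{(z,\dots,z)}(u^*)$ maximizing $\mathrm{val}_{u^*}(v)$. Let $S$ attain this value.
3. Return the *candidate* $X\cup(S\cap G_z)$ if it is $\alpha$-approximate. Otherwise return an optimal set.

The candidate lies in $\mathcal F_{v^*}^{+t}$. So every outcome of the random choices gives a valid $\alpha$-approximation algorithm.

**The ideal run.** This run maintains a set of *known* nodes, initially just the root. It answers a membership test with yes exactly when the set lies in $\mathcal F_u^{+t}$ for some known $u$. On a call to $\mathcal A$, it maximizes in step 1 over known nodes only, draws a uniform *unused* salt, and always returns the candidate. All nodes on the path to $v^*$ then become known.

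**Lemma 5.3.** *The real and ideal runs can be coupled to agree except with probability $\exp(-N^{0.01})$.*

**Lemma 5.4.** *Except with probability $\exp(-N^{0.01})$, if the ideal run declares $O$ feasible, then $\|O\|\le5\delta$.*

We prove these lemmas in Appendices B and C.

*Proof of Theorem 5.1, part 2.* By (2) and the two lemmas, the utility averaged over $(\mathcal F,\mathcal A)$ is at most $6\delta$. Comparing with (3), some instance has ratio
$$\Omega(aJ/\delta)=\Omega(\alpha\log^2n/\log\log n). \qquad ∎$$

**Remark.** These lower bounds concern oracle access. They do not exclude better strategies for a particular explicit constraint. We leave open the range $1<\alpha<1+n^{-c}$, and we do not treat the covering problems of [9].

## 6 Related Work

Grades and prevailing costs come from Dumitriu, Tetali and Winkler [7]. Combinatorial selection with costly inspection was studied by Kleinberg, Waggoner and Weyl [11] and by Singla [15], who introduced frugal algorithms. When a frugal algorithm exists, the lossless theorem of [9] remains the better guarantee.

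Later work allows a choice of inspection actions [4, 5, 6]. Chawla, Christou and Dang [5] transfer threshold and query-commit algorithms to Markov chains, and Lemma 3.4 is a version of that transfer. Their bounds cover matroids, matchings, knapsacks and $k$-systems.

The closest results for arbitrary downward-closed constraints are prophet and secretary bounds. Babaioff, Immorlica and Kleinberg [2] proved an $\Omega(\log n/\log\log n)$ lower bound. Rubinstein [13] obtained $O(\log n\log k)$, and Rubinstein and Singla [14] obtained $O(\log n)$ in random order, both using exact oracles. Zhang [16] proved the tight ratios $\Theta(\log^2n/\log\log n)$ for adversarial order and $\Theta(\log n/\log\log n)$ for free order.

Together with (1) and threshold tests, Zhang's theorem already implies that an $O(\log n/\log\log n)$-approximate strategy *exists*. Our contributions are the efficient reductions, their applicability to approximation algorithms, and the matching query lower bounds against $\mathrm{OPT}$.

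Several ingredients have precedents. Processing large values first, while charging overfitting to the number of possible earlier selections, follows [13, 14]. Zhang's bound for binary values uses an exponential moment with logarithmic base, which plays a role similar to our $\Lambda$. Layered trees with geometrically growing classes appear in the adversarial-order lower bounds of [14, 16].

Aminian, Niazadeh and Nuti [1] replace simulated elements by real ones while preserving a stationary distribution. Our scans start from an arbitrary algorithm's output and need no stationarity. Entropy arguments for Glauber dynamics before mixing were used for offline problems by Liu et al. [12].

## A Proofs of Lemmas 3.3 and 3.4

Let $\psi(\tau)$ be the value of the $\tau$-penalized game for system $i$. It is convex and vanishes for large $\tau$. A test at $\tau$ is optimal in this game, so $-\Pr[Y_i\ge\tau]$ is a subgradient of $\psi$ at $\tau$. Integrating gives $\psi(\tau)=\mathbb E(Y_i-\tau)^+$. Adding back the penalty,
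$$\text{a test of } i \text{ at }\tau\text{ has utility }\ \mathbb E\big[Y_i\,\mathbf 1[Y_i\ge\tau]\big]. \tag{4}$$

*Proof of Lemma 3.3.* Let $P$ be the probability that some test succeeds. Each element is reached with probability at least $1-P$. By (4), the utility is at least
$$P\mu/2+(1-P)\sum_i\mathbb E(Y_i-\mu/2)^+\ge\mu/2 .$$

For the second claim, note that $Y_i\le2\tilde Y_i+\mu/k+Y_i\mathbf 1[Y_i\ge2\mu]$. By Markov's inequality, with probability at least $1/2$ no element other than $i$ reaches $2\mu$. Independence then gives
$$\mu\ge\frac12\sum_i\mathbb E\big[Y_i\mathbf 1[Y_i\ge2\mu]\big].$$
Now apply (1). ∎

*Proof of Lemma 3.4.* The strategy runs the procedure and shows it only the outcomes of coins. Let $\sigma_i$ be the last threshold at which $i$ failed a test, initially $\infty$. In stage $j$ we have $\sigma_i\ge\tau_{j-1}$. So resuming the chain with a test at $\tau_j$ succeeds with probability
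$$p'=\Pr[Y_i\ge\tau_j\mid Y_i<\sigma_i]\ge p_{ij}.$$
To toss a designated coin of bias $\beta>0$, perform this test with probability $\beta/p'$. Report heads exactly when it is performed and succeeds.

Fix all randomness other than the trajectory of $i$. The thresholds at which $i$ is tested, as long as it keeps failing, form a fixed decreasing sequence. If this sequence is nonempty, let $\tau$ be its last term. Then $i$ is advanced and selected exactly as in one test at $\tau$.

By (4), its utility is $\mathbb E[Y_i\mathbf 1[Y_i\ge\tau]]$. This is at least its expected earnings, since a success at $\tau_j$ implies $Y_i\ge\tau_j$. Sum over $i$. ∎

## B Proof of Lemma 5.3

We show that each answer of the ideal run differs from the real answer with negligible probability. A uniform salt has been used before with negligible probability, so we may couple the salts.

Condition on the history of the ideal run. This includes the strategy's view, the used salts with their sets $G_z$, and the known nodes with their data. The following still have their original independent laws:

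- the set $U$;
- the sets $G_z$ of unused salts;
- the data of nodes whose last salt is unused.

The data of the other unknown nodes are conditioned only on events of the form "$v$ did not beat $v^*$ in step 2". These events are decreasing in the inclusion indicators.

Harris's inequality [10] states that increasing and decreasing events of independent indicators are nonpositively correlated. So **an increasing event in the data of unknown nodes has at most its unconditioned probability**.

### B.1 Membership Tests

Every set of size at most $t$ is accepted by the root. A fixed larger set is hidden with probability at most $2^{-t}$.

Suppose instead that deleting at most $t$ elements of the queried set leaves $S\in\mathcal F_v$, with $v$ unknown. Let $v_h$ be the first unknown node on the path to $v$. Conditions (F1)–(F3) give $S_{>h}\subseteq\bar H_{v_h}$.

If $\|S_{>h}\|\le\delta$, then $S\in\mathcal F_{v_{h-1}}$, and the ideal answer is also yes. Otherwise, the increasing event $S_{>h}\subseteq H_{v_h}$ has probability at most
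$$N^{-k_{h+1}\delta/10}=e^{-20k_h\ell}.$$
Take a union bound over $h$, the at most $e^{11k_h\ell}$ nodes of depth $h$, and the at most $(n+1)^t$ deletions. The total is negligible.

### B.2 Step 1 Chooses a Known Node

Fix $w$, a known node $u$, and a salt sequence $\mathbf z$. Draw the data of the proper descendants of $u$ from their original law, and put
$$\Xi=\max_{v\in T_{\mathbf z}(u)}\mathrm{val}_u(v).$$
Then $\mathbb E\,\Xi=V(u)$. Also $\Xi\le3k_Jb$, since the sets involved have at most $3k_J$ elements.

We use the self-bounding inequality [3, Theorem 6.12]. Let $Z$ be a nonnegative function of independent variables, and let $Z_e$ not depend on the $e$-th variable. If $0\le Z-Z_e\le1$ and $\sum_e(Z-Z_e)\le Z$, then
$$\Pr[|Z-\mathbb EZ|\ge y]\le2\exp\!\big(-y^2/(2\,\mathbb EZ+y)\big).$$

Group the indicators by element. Let $Z=\Xi/b$, and let $Z_e$ be the same maximum over sets avoiding $e$. Downward closure shows that $Z-Z_e$ is at most $w'(e)/b$ when $e$ lies in a fixed optimal set, and is zero otherwise. So the hypotheses hold, and
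$$\Pr[|\Xi-V(u)|\ge\varepsilon/2]\le\exp(-\Omega(N^{0.03})). \tag{5}$$

Now let $v$ be an unknown node whose deepest known ancestor is $u$. Define $V_u(v)$ like $V(v)$, but with $\mathrm{val}_u$ in place of $\mathrm{val}_v$. Then $V(v)\le V_u(v)$, and $V_u(v)$ is increasing in the data of unknown nodes.

By Harris's inequality, we may bound the probability that some such $v$ has $V_u(v)\ge V(u)+\varepsilon$ under the unconditioned law. We may also redraw the known proper descendants of $u$, since $V_u(v)$ does not depend on them.

Let $\Xi_d$ be the expectation of $\Xi$ given the data at depths at most $d$. If $v\in T_{\mathbf z}(u)$ has depth $d$, then $V_u(v)\le\Xi_d$. By the inequalities of Markov and Jensen, followed by (5),
$$\Pr[\Xi_d\ge V(u)+\varepsilon]\le\frac2\varepsilon\,\mathbb E\big(\Xi-V(u)-\varepsilon/2\big)^+\le\exp(-\Omega(N^{0.03})).$$

Take a union bound over the known nodes $u$, the at most $K^J$ sequences $\mathbf z$, and the depths $d$. Except with negligible probability, every unknown $v$ has $V(v)<V(u)+\varepsilon$ for its deepest known ancestor $u$. Since $v$ is deeper than $u$, it scores strictly less in step 1. Hence both runs choose the same $u^*$.

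### B.3 The Candidate Is $\alpha$-Approximate

For a sum $Z$ of independent terms in $[0,b]$, the Chernoff bound gives $\Pr[Z\ge2\,\mathbb EZ+\varepsilon]\le e^{-\varepsilon/(3b)}$, which is negligible. All statements below hold except with negligible probability.

**The candidate.** Put $V^*=\max_vV(v)$. By B.2, $V^*\le V(u^*)+J\varepsilon$. The salt $z$ is unused, so (5) gives $w'(S)\ge V(u^*)-\varepsilon$. The set $G_z$ is independent of $S$, so $w'(S\setminus G_z)\le2\eta\,w'(S)+\varepsilon$. Since $\varepsilon\le N^{-0.01}x$, the candidate has weight at least
$$x+(1-2\eta)V^*-(J+2)\varepsilon\ \ge\ (1-2\eta)(x+V^*). \tag{6}$$

**Sets from the tree.** A set in $\mathcal F_v^{+t}$ is a member of $\mathcal F_v$ together with at most $t$ extra elements. Keeping the $t-s$ heaviest extra elements under $w'$ shows that its $w$-weight is at most
$$x+\frac t{t-s}\,\mathrm{val}_v(v)\le(1+\eta)(x+V^*). \tag{7}$$

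**Hidden sets.** Let $P_j$ be the $\lceil pN\rceil$ heaviest elements of $E_j$ under $w'$, and put
$$\nu=\sum_{j=2}^J k_j\,\frac{w'(P_j)}{|P_j|}.$$
The elements of a hidden set outside $\bigcup_jP_j$ contribute at most $a\nu$ to its $w'$-weight. The weight $w'(U\cap\bigcup_jP_j)$ has mean $a\nu$, so it is at most $2a\nu+\varepsilon$. Thus every hidden set has $w$-weight at most $x+3a\nu+\varepsilon$.

We claim that $V(\text{root})\ge\nu/2$. In the redrawn subtree defining $V(\text{root})$, take nothing from class 1 and move to the child with $m_1=1$. At a node $u$ of depth $j-1\ge1$, choose the first $m$ with $|B_{u,m}\cap P_j|\ge k_j$, and take a uniform $k_j$-subset of that intersection. If there is no such $m$, take nothing and use $m=1$. For $j<J$, continue to the corresponding child.

The class-$j$ indicators have not been examined before this step. With probability $1-o(1)$, the set $\bar H_u\cap P_j$ has at least $q_jpN/2$ elements. Given this, each $m$ succeeds independently with probability at least
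$$(p/2)^{k_j}e^{-2pk_j}\ge e^{-4k_j\ell}.$$
So one of the $M_j$ choices succeeds with overall probability at least $1/2$.

By symmetry, all elements of $P_j$ are equally likely to be taken. The resulting set is admissible for $\mathrm{val}_{\text{root}}$ at the last node and has expected weight at least $\nu/2$. This proves the claim.

Since $a=\alpha/12$, every hidden set therefore has weight at most
$$(1+\eta)x+\alpha V^*/2. \tag{8}$$
As $\alpha\ge1+4\eta$, both (7) and (8) are at most $\alpha$ times (6). So the real algorithm also returns the candidate. A union bound over the queries completes the proof. ∎

## C Proof of Lemma 5.4

Put $L_j=20k_j\ell$. Each of the following events fails with negligible probability. The last two are required at every call of the ideal run.

**(a)** *All sets $B_{u,m}$ in class $j$ have size at most $L_j$ and pairwise intersections of size at most $\delta k_j$.*

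There are at most $e^{11k_j\ell}$ such sets. Each size is binomial with mean $k_j$, so it exceeds $L_j$ with probability at most $e^{-20k_j\ell}$. The intersection of two distinct sets $C_{u,m}$ has binomial size with mean $k_j^2/(q_j^2N)\le N^{-1/3}$. It reaches $\delta k_j$ with probability at most $N^{-\delta k_j/3}\le e^{-33k_j\ell}$. Union bounds give (a).

**(b)** *The conclusion of Lemma 5.2 holds for these sets in every class.*

This follows from (a), because the activity of the boxes is independent of $(\mathcal F,\mathcal A)$.

**(c)** *When a salt $z$ is drawn, each current set $O_j$ of size at least $2t/\eta$ has more than $t$ elements outside $G_z$.*

The set $G_z$ is independent of the past, so this is a Chernoff bound.

**(d)** *When a node of depth $j$ with parent $u$ and last pair $(m,z)$ becomes known, at most $2pL_j$ of the unopened boxes in $B_{u,m}$ are active.*

This follows from (a) and a Chernoff bound.

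Assume (a)–(d), and suppose that the final set $O$ lies in $\mathcal F_u^{+t}$ for a known node $u$ of depth $i$.

For $j\le i$, all but at most $t$ elements of $O_j$ lie in $B_{u_{j-1},m_j}\cap G_{z_j}$. The node $u_j$ became known in the call that drew $z_j$. By (c), $O_j$ then had fewer than $2t/\eta$ elements. By (d), it gained at most $2pL_j+t$ elements afterwards. Hence
$$|O_j|\le3t/\eta+2pL_j\le\delta k_j/J .$$

By (F2) and (b), $|O_{i+1}|\le2\delta k_{i+1}$. By (F3), $\|O_{>i+1}\|\le\delta+t/k_1\le2\delta$. Adding the three contributions gives $\|O\|\le5\delta$. ∎
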